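\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\nuovo}[1]{{\bfseries\upshape #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Gad}{G^{\mathrm{ad}}}
\newcommand{\gen}{\mathsf{g}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\title{Logarithmic limits of real character varieties:\\ only Hitchin components are of polyhedral type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

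\begin{abstract}
We study the length spectrum compactification of the character variety of a closed surface in a simply connected split real simple group. Under a regularity hypothesis, which holds for every component when the group is $\SL_n(\R)$, we prove that the length functions on a component are piecewise linear functions of finitely many logarithmic coordinates, up to bounded errors, if and only if it is a Hitchin component. Every other regular component is infinitely disconnected near some boundary point, so its compactification is neither a polyhedral pair nor a manifold with boundary, and no finite set of closed curves separates its boundary points. This applies to all the non-Hitchin components of maximal representations in $\Sp_{2n}(\R)$. There is a similar result for complex groups.
\end{abstract}

\section{Introduction}

Thurston compactified Teichm\"uller space by the projective limits of length functions. The result is a closed ball, whose boundary is piecewise linear and is embedded by the lengths of finitely many curves (see \cite{FLP}). Morgan and Shalen \cite{MS} extended the construction to representations in $\SL_2(\C)$, and Parreau \cite{Pa} to all real reductive groups. In \cite{Al1} Alessandrini proved that the logarithmic limit set of a real semi-algebraic set is a polyhedral fan, with the aim of explaining Thurston's piecewise linear structure and of finding it on other spaces of geometric structures. His theorem attaches a polyhedron to each finite family of length functions, and the boundary is obtained as an inverse limit (see \cite{Al2}). This leaves the question of when finitely many coordinates are enough, so that the polyhedral structure can survive in the limit. Fock and Goncharov \cite{FG} showed, for surfaces with boundary, that total positivity is a sufficient condition.

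Here we prove that, for closed surfaces and split groups, total positivity is also necessary. Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least $2$, and let $G$ be the group of real points of a simply connected split simple group. We say that a component of $\Hom(\Gamma,G)$ is of polyhedral type if all its length functions are, up to bounded errors, piecewise linear functions of the logarithms of a single finite family of semi-algebraic functions. We say that it is regular if it contains a representation with finite centralizer for which some non-separating simple curve is loxodromic.

The main result, theorem \ref{thm:main}, says that a regular component is of polyhedral type exactly when it is a Hitchin component. In all the other cases the failure is visible in the topology. There is a boundary point whose small neighborhoods meet the component in arbitrarily many pieces, and no finite set of curves separates the points of the boundary. Thus Thurston's theorem fails for every non-Hitchin component of $\SL_n(\R)$. It also fails for every non-Hitchin component of maximal representations in $\Sp_{2n}(\R)$, although these consist entirely of discrete and faithful representations.

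The proof rests on a dichotomy. When a representation is stretched along a simple curve, the leading coefficients of its eigenvalues are products of minors, which record the relative positions of certain flags. We move these flags by shearing. If one minor changes sign, then infinitely many do so at different places, and the signs separate infinitely many ways of reaching the same boundary point. If no minor changes sign, then the vertices of their Newton polytopes force total positivity. Stretching and shearing come from Thurston, Johnson and Millson \cite{JM}, and Fock and Goncharov. The proof that Hitchin components are of polyhedral type combines the positivity argument of \cite{FG} with Sullivan's coding \cite{Su}. The new part is the converse. The closest earlier result is due to Wolff \cite{Wo}, for $\mathrm{PSL}_2(\R)$, and we discuss it in subsection \ref{ss:compare}.

We do not prove that every component is regular for every $G$. We do not treat the non-split real forms other than the complex groups, and we do not determine the homeomorphism type of the compactified Hitchin components.

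Section \ref{s:prel} contains the definitions and the facts we need about positivity. Section \ref{s:hitchin} deals with Hitchin components. In section \ref{s:deg} we construct the degenerations and compute their limits. In section \ref{s:signs} we prove the dichotomy and the main theorem. Section \ref{s:ex} contains the examples, the case of complex groups and the comparison with earlier work.

\section{Preliminaries}\label{s:prel}

\subsection{Some notations}

Let $S$ be a closed oriented surface of genus $\gen\geq2$, and let $\Gamma=\pi_1(S)$. We fix a hyperbolic metric on $S$. The attracting and repelling fixed points of $\gamma\neq1$ on the circle at infinity are denoted by $\gamma^+$ and $\gamma^-$.

Let $\bG$ be a simply connected, split, simple algebraic group over $\R$, of rank $r$. We write $G=\bG(\R)$, and $\Gad$ for the real points of the adjoint group. Fix a split maximal torus with Lie algebra $\fa$, opposite Borel subgroups $B_\pm$ with unipotent radicals $N_\pm$, and parametrizations $x_j(t)\in N_+$, $y_j(t)\in N_-$ of the root subgroups of the simple roots $\alpha_j$ and of their opposites. These data form a \nuovo{pinning}. Let $\fa^+$ be the open Weyl chamber, $W$ the Weyl group, $w_0$ its longest element, and $\bar w\in G$ the standard representative of $w$ (see \cite{FZ}). The sum $H_0\in\fa^+$ of the positive coroots satisfies $w_0H_0=-H_0$.

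The Jordan projection is denoted by $\lambda:G\to\overline{\fa^+}$. For $\SL_n(\R)$ it is the ordered list of the logarithms of the moduli of the eigenvalues. An element $g$ is \nuovo{loxodromic} if $\lambda(g)\in\fa^+$. In this case $g=k\,m\exp(\lambda(g))\,k^{-1}$, where $m$ is an element of the torus with $m^2=1$, and the flags $kB_+$ and $kB_-$ are its attracting and repelling flags. We identify flags with Borel subgroups, and write $kB$ for the image of $B$ under $k$.

Let $V_i$ be the fundamental representation with highest weight $\omega_i$ and highest weight vector $v_i$. The \nuovo{extreme weights} are the $\mu=w\omega_i$. They are the vertices of the weight polytope, and the corresponding weight spaces are spanned by the vectors $v_\mu=\bar wv_i$. The \nuovo{minor} $\Delta_{\mu,\nu}(g)$ is the coefficient of $v_\mu$ in $gv_\nu$. We abbreviate
$$\Delta^i=\Delta_{w_0\omega_i,\omega_i}.$$
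Two flags $gB_+$ and $g'B_+$ are transverse if and only if $\Delta^i(g^{-1}g')\neq0$ for all $i$. Let $\chi_j:N_-\to\R$ be the homomorphism with $\chi_j(y_k(t))=\delta_{jk}t$. If $u\in N_-$, $\nu$ is an extreme weight and $s_j$ is a simple reflection, then
\begin{equation}\label{eq:minors}
\Delta_{\nu,\nu}(u)=1,\qquad
\Delta_{s_j\nu,\nu}(u)=\chi_j(u)^{\nu(\alpha_j^\vee)}\quad\text{if }\nu(\alpha_j^\vee)>0.
\end{equation}

\subsection{Positivity}

The semigroup $N_-^{>0}$ consists of the products $y_{j_1}(t_1)\cdots y_{j_l}(t_l)$ with all $t_k>0$, taken along a reduced word for $w_0$. One defines $N_+^{>0}$ in the same way, and $G^{>0}=N_-^{>0}N_+^{>0}\exp(\fa)$. By \cite{Lu}, $G^{>0}$ is a semigroup whose elements are conjugate into $\exp(\fa)$, and $N_-^{>0}B_+=N_+^{>0}B_-$. We will use the criterion of Berenstein and Zelevinsky (\cite{BZ}, see also \cite{FZ}): for $u\in N_-$,
\begin{equation}\label{eq:BZ}
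u\in N_-^{>0}\iff\Delta_{\nu,\omega_i}(u)>0\ \text{ for all $i$ and all $\nu\in W\omega_i$.}
\end{equation}

A tuple of at least three flags is \nuovo{positive} if some element of $\Gad$ sends it to
$$(B_-,\ B_+,\ u_1B_+,\ u_1u_2B_+,\ \dots),\qquad u_k\in N_-^{>0}.$$
A map from a cyclically ordered set to the flag variety is positive if it sends cyclically ordered tuples to positive tuples. A \nuovo{Hitchin component} is a component of $\Hom(\Gamma,G)$ containing a representation whose image in $\Gad$ is the composition of a Fuchsian representation with a principal embedding of $\mathrm{PSL}_2(\R)$ (see \cite{Hi}).

The following facts are due to Fock and Goncharov \cite[sections 5--7]{FG}. For the last one see also \cite{La}, and see \cite{GLW} for the extension of positive maps defined on dense subsets of the circle.

\begin{enumerate}
\item[(P1)] Positivity is preserved by cyclic permutations, by reversal and by passing to subtuples. A tuple of at least four flags, placed at the vertices of a triangulated polygon, is positive if every two adjacent triangles form a positive quadruple.
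\item[(P2)] Let $S_0$ be a compact hyperbolic surface with non-empty geodesic boundary. Suppose that $\rho:\pi_1(S_0)\to G$ admits an equivariant positive map defined on the set of boundary components of the universal cover. Then $\rho(\gamma)$ is loxodromic for every non-peripheral $\gamma\neq1$, and the map sending each such $\gamma^+$ to the attracting flag of $\rho(\gamma)$ is positive.
\item[(P3)] A representation $\rho:\Gamma\to G$ lies in a Hitchin component if and only if it admits an equivariant positive map defined on a non-empty invariant subset of the circle. In this case $\rho(\gamma)$ is loxodromic for all $\gamma\neq1$, and the map sending $\gamma^+$ to the attracting flag of $\rho(\gamma)$ is positive.
\end{enumerate}

\subsection{Length functions and their limits}

Let $\cR$ be a connected component of $\Hom(\Gamma,G)$. It is a semi-algebraic set. Let $C$ be its image in the character variety, the largest Hausdorff quotient of $\Hom(\Gamma,G)/G$. The \nuovo{length function} of $\rho$ is $L(\rho)=(\lambda(\rho(\gamma)))_{\gamma\in\Gamma}$. It is non-zero outside a compact subset of $C$. The \nuovo{length spectrum compactification} $\overline C=C\cup\partial C$ is obtained by adding the limits at infinity of the classes $[L(\rho)]$ in $(\fa^\Gamma\setminus\{0\})/\R_{>0}$, where $\fa^\Gamma$ has the product topology (see \cite{Pa}).

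As in \cite{Al1}, $\Log$ is the component-wise logarithm. We say that $\cR$ is of \nuovo{polyhedral type} if there are a continuous, conjugation invariant, semi-algebraic map $\phi:\cR\to(\R_{>0})^N$ and, for every $\gamma\in\Gamma$, a continuous, positively homogeneous, piecewise linear map $P_\gamma:\R^N\to\fa$ such that
\begin{equation}\label{eq:poly}
\sup_{\rho\in\cR}\big\|\lambda(\rho(\gamma))-P_\gamma(\Log\phi(\rho))\big\|<\infty.
\end{equation}
The bound may depend on $\gamma$, but $\phi$ may not.

We say that $\cR$ is \nuovo{wild} if it has all of the following properties.
\begin{enumerate}
\item[(W1)] It is not of polyhedral type.
\item[(W2)] For every finite set $F\subset\Gamma$ there are distinct points $[\ell],[\ell']\in\partial C$ with $\ell_{|F}=\ell'_{|F}$.
\item[(W3)] There is a point of $\partial C$ with the following property. For every $k$ it has a neighborhood $U$ such that, for all its neighborhoods $U'\subset U$, the set $U'\cap C$ has at least $k$ connected components.
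\end{enumerate}
By (W3), the pair $(\overline C,\partial C)$ is then not homeomorphic to a pair formed by a polyhedron and a subpolyhedron, nor to a pair formed by a manifold and its boundary.

Finally, $\cR$ is \nuovo{regular} if it contains a representation with finite centralizer that sends some non-separating simple closed curve to a loxodromic element.

\section{Hitchin components}\label{s:hitchin}

A \nuovo{marked interval} is an open arc $I=(a,b)$ of the oriented circle together with a point $c\in I$, where $a,c,b$ are distinct fixed points of non-trivial elements of $\Gamma$. The first lemma is a version of the coding of \cite{Su}.

\begin{lemma}\label{l:coding}
There are a finite directed graph and, for every vertex $v$, a marked interval $I_v$ and an element $\gamma_v\in\Gamma$, such that:
\begin{enumerate}
\item $\gamma_v\overline{I_w}\subset I_v$ for every edge $v\to w$;
\item every $\gamma\neq1$ has a positive power conjugate to $\gamma_{v_1}\cdots\gamma_{v_k}$ for some closed path $v_1\to\dots\to v_k\to v_1$.
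\end{enumerate}
\end{lemma}

\begin{proof}
As $\Gamma$ is cocompact, at every point of the circle some element has derivative greater than $4$. Take $\delta$ small, and cover the circle by finitely many arcs $J_v=[z_v-\delta,z_v+\delta]$. Choose marked intervals with
$$[z_v-2\delta,z_v+2\delta]\subset I_v,\qquad \overline{I_v}\subset(z_v-3\delta,z_v+3\delta),$$
and choose $\gamma_v$ so that $\gamma_v^{-1}$ has derivative greater than $4$ on $I_v$. Draw an edge $v\to w$ when $\gamma_v^{-1}J_v$ meets $J_w$. The first assertion follows.

Given $\gamma$, put $h_0=1$ and choose inductively $v_k$ with $h_k^{-1}\gamma^+\in J_{v_k}$, setting $h_{k+1}=h_k\gamma_{v_k}$. The arcs $h_kI_{v_k}$ shrink to $\gamma^+$, hence eventually they do not contain $\gamma^-$. From then on the fixed points of $h_k^{-1}\gamma h_k$ are at distance at least $\delta$, and only finitely many conjugates of $\gamma$ have this property. So there are $k<l$ with $v_k=v_l$ and $h_k^{-1}\gamma h_k=h_l^{-1}\gamma h_l$. The element $\eta=\gamma_{v_k}\cdots\gamma_{v_{l-1}}$ commutes with $h_k^{-1}\gamma h_k$ and maps $\overline{I_{v_k}}$ into $I_{v_k}$. Hence the two elements have the same attracting point, and they have a common positive power.
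\end{proof}

Let $\rho$ be a Hitchin representation, and let $\xi$ be the map of attracting flags in (P3). For a marked interval $I$ there is a unique $k_I\in\Gad$ such that
$$(\xi(a),\xi(c),\xi(b))=k_I(B_+,uB_+,B_-),\qquad u\in N_-^{>0},\quad \chi_j(u)=1\ \text{ for all }j.$$

\begin{lemma}\label{l:nested}
If $\gamma\overline{I'}\subset I$, then $k_I^{-1}\rho(\gamma)k_{I'}\in\Gad$ is the image of a unique element of $G^{>0}$.
\end{lemma}

\begin{proof}
Call this element $g$, and let $u\in N_-^{>0}$ be the element associated with $I'$. By the positivity of $\xi$ on the endpoints and the marked points of $I$ and $\gamma I'$, we have
$$g(B_+,uB_+,B_-)=u_1(B_+,u_2B_+,u_2u_3B_+),\qquad u_1,u_2,u_3\in N_-^{>0}.$$
Reading the positive quadruple $(B_-,B_+,u_2B_+,u_2u_3B_+)$ in reverse order, and using $N_-^{>0}B_+=N_+^{>0}B_-$, we find $n,n'\in N_+^{>0}$ with $u_2u_3B_+=nB_-$ and $u_2B_+=nn'B_-$. Then $g=u_1nt$, where $t$ fixes $B_+$ and $B_-$, and $tuB_+=n'B_-$. Thus $tut^{-1}\in N_-^{>0}$. Comparing the values of $\chi_j$ gives $\alpha_j(t)>0$ for all $j$, so $t$ is the image of a unique element of $\exp(\fa)$.
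\end{proof}

\begin{theorem}\label{thm:hitchin}
Every Hitchin component is of polyhedral type.
\end{theorem}

\begin{proof}
For every edge $\varepsilon:v\to w$, let $g_\varepsilon(\rho)\in G^{>0}$ be the lift of $k_{I_v}^{-1}\rho(\gamma_v)k_{I_w}$. Let $\phi(\rho)$ list, for all the edges, the parameters $t_k$ of the two unipotent factors of $g_\varepsilon(\rho)$ and the values of the fundamental characters on its factor in $\exp(\fa)$. This map is positive, continuous, semi-algebraic and conjugation invariant.

For every $i$ there is a representation $V_i'$ of $G$ with a basis of weight vectors in which the entries of $x_j(t)$ and $y_j(t)$ are polynomials with non-negative coefficients, and such that $\omega_i$ is a weight dominating all the others. In the simply laced case take $V_i$ with its canonical basis \cite{Lu}. In the other cases $G$ is obtained by folding a simply laced group, and we restrict the corresponding fundamental representation of that group.

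Let $g$ be the product of the $g_\varepsilon(\rho)$ along a closed path. Its trace in $V'_i$ is a Laurent polynomial $\sum_\kappa c_\kappa\phi^\kappa$ with positive coefficients, independent of $\rho$. The eigenvalues of $g$ are positive, and the largest is $e^{\omega_i(\lambda(g))}$. Hence
$$\omega_i(\lambda(g))=\max_\kappa\langle\kappa,\Log\phi(\rho)\rangle+O(1),$$
uniformly in $\rho$. In $\Gad$ the element $g$ is conjugate to $\rho(\gamma_{v_1}\cdots\gamma_{v_k})$, and we conclude by lemma \ref{l:coding}.
\end{proof}

\section{Degenerations along a simple curve}\label{s:deg}

\subsection{Generic representations}

Let $e$ be an oriented non-separating simple closed geodesic. Let $S_0$ be the surface obtained by cutting $S$ along $e$, and let $\Gamma_0=\pi_1(S_0)$. Collapsing each of the two boundary components of $S_0$ gives a closed surface of genus $\gen-1$ with two marked points. Represent it by the standard $4(\gen-1)$-gon, with one marked point at the corners and the other at the center. The arcs from the center to the corners will be called \nuovo{spokes}. There are at least four of them, each joins the two boundary components of $S_0$, and they cut the collapsed surface into quadrilaterals. The lifted quadrilaterals are arranged in a tree.

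Fix a lifted quadrilateral $Q_0$ and one of its sides. Let $e_1,e_2\in\Gamma_0$ generate the stabilizers of the two boundary geodesics joined by this side, both oriented as $e$. Then
$$\Gamma=\langle\,\Gamma_0,\tau\mid\tau e_2\tau^{-1}=e_1\,\rangle.$$
Put $x=e_1^+$, $y=e_2^-$ and $\cF=\Gamma_0x\sqcup\Gamma_0y$. The set $\cF$ contains one endpoint of every boundary geodesic of the universal cover of $S_0$. We regard it as the set of vertices of the lifted quadrilaterals.

If $\rho(e_1)$ is loxodromic, let $\xi$ be the $\Gamma_0$-equivariant map on $\cF$ that sends $x$ to the attracting flag of $\rho(e_1)$ and $y$ to the repelling flag of $\rho(e_2)$. We say that $\rho$ is \nuovo{generic for} $e$ if moreover:
\begin{enumerate}
\item[(G1)] for all distinct $p,q,z\in\cF$, the flags $\xi(p),\xi(q)$ are transverse, and $\xi(z)$ is transverse to each of the $|W|$ flags fixed by the torus stabilizing them;
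\item[(G2)] for every spoke $E$, the image of $\pi_1(S_0\setminus E)$ is Zariski dense.
\end{enumerate}
A subgroup of $\bG(\C)$ is Zariski dense if and only if it acts irreducibly in every irreducible representation of $\bG$. Indeed, irreducibility in the adjoint representation makes it dense or finite, and a finite group has irreducible representations of bounded dimension. So (G1) and (G2) amount to countably many Zariski open conditions on $(\rho,\xi(x),\xi(y))$.

\begin{lemma}\label{l:generic}
Suppose that $\rho_0$ has finite centralizer and that $\rho_0(e_1)$ is loxodromic. Then the representations generic for $e$ form a residual subset of a neighborhood of $\rho_0$.
\end{lemma}

\begin{proof}
The variety $\Hom(\Gamma,\bG(\C))$ is irreducible, because $\bG$ is simply connected \cite{Li}, and it is smooth at the representations with finite centralizer \cite{Go1}. Let $R$ be the open set where the centralizer is finite and $\rho(e_1)$ is regular semisimple. It is a connected complex manifold. Let $Y\to R$ be the covering of degree $|W|$ given by the choice of a Borel subgroup containing $\rho(e_1)$. The flags $\xi(p)$ extend to regular maps on $Y$: the chosen Borel subgroup is $\xi(x)$, and $\rho(\tau)\xi(y)$ is the opposite one containing $\rho(e_1)$.

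Given a spoke $E$, choose standard generators $a_k,b_k$ of $\Gamma$ such that $a_1$ is conjugate to $e_1$ and $\langle a_2,b_2,\dots,a_\gen,b_\gen\rangle$ is conjugate to $\pi_1(S_0\setminus E)$. Consider the representations sending $(a_1,b_1,a_2,b_2)$ to $(g,g',g',g)$ and the other generators to $1$. The part of $Y$ lying over them is a non-empty open subset of the irreducible variety of triples $(B,g,g')$ with $g\in B$. It is connected and contains whole fibers, hence $Y$ is connected. Moreover these representations satisfy (G2) for $E$ when $\langle g,g'\rangle$ is Zariski dense. A Hitchin representation satisfies (G1), by (P3) and (\ref{eq:BZ}). Thus each of our conditions fails only on a proper analytic subset of $Y$.

The attracting flag lifts a neighborhood of $\rho_0$ in $\Hom(\Gamma,G)$ to a totally real submanifold of $Y$ of maximal dimension. A proper analytic subset meets it in a nowhere dense set.
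\end{proof}

\subsection{Shearing}\label{ss:shear}

Fix $\rho\in\cR$ generic for $e$. Write $\rho(e_1)=g_1\,m\exp(\lambda_0)\,g_1^{-1}$ with $\lambda_0\in\fa^+$, and put $g_2=\rho(\tau)^{-1}g_1$. Then $\xi(x)=g_1B_+$ and $\xi(y)=g_2B_-$. Our space of parameters is the convex open set
$$\Omega=\Big\{H=(H_E)_{E\text{ spoke}}\ \Big|\ H_E\in\fa,\quad \lambda_H:=\lambda_0+\sum_EH_E\in\fa^+\Big\}.$$

Coorient the spokes so that $e_1$ crosses each of them positively. Then $e_2$ does too, because the orientation of $e$ agrees with the boundary orientation of $S_0$ on exactly one component. If a lift of $E$ joins $p\in\Gamma_0x$ to $q\in\Gamma_0y$, attach to it the element $g\exp(H_E)g^{-1}$, where $g(B_+,B_-)=(\xi(p),\xi(q))$. This element does not depend on the choice of $g$, and it fixes $\xi(p)$ and $\xi(q)$.

For a lifted quadrilateral $Q$, let $\beta_H(Q)$ be the ordered product of the elements attached to the spokes crossed from $Q_0$ to $Q$, inverted at the negative crossings. We have $\beta_H(\gamma Q)=\beta_H(\gamma Q_0)\rho(\gamma)\beta_H(Q)\rho(\gamma)^{-1}$. Therefore
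$$\rho_H(\gamma)=\beta_H(\gamma Q_0)\rho(\gamma),\qquad
\xi_H(p)=\beta_H(Q)\xi(p)\quad(p\text{ a vertex of }Q)$$
define a representation of $\Gamma_0$ and an equivariant map on $\cF$.

The element $\beta_H(e_1Q_0)$ has one factor for each spoke $E$. After conjugation by $g_1^{-1}$, this factor lies in $\exp(H_E)N_+$. Hence $g_1^{-1}\rho_H(e_1)g_1\in m\exp(\lambda_H)N_+$, and in the same way $g_2^{-1}\rho_H(e_2)g_2\in m\exp(\lambda_H)N_-$. As $\lambda_H\in\fa^+$, there are unique $g_1(H)\in g_1N_+$ and $g_2(H)\in g_2N_-$ with
$$\rho_H(e_k)=g_k(H)\,m\exp(\lambda_H)\,g_k(H)^{-1},\qquad k=1,2.$$
For $s\in\R$ we can then extend $\rho_H$ to a representation $\rho_{H,s}$ of $\Gamma$ by
$$\rho_{H,s}(\tau)=g_1(H)\exp(sH_0)g_2(H)^{-1}.$$
This family is analytic in $(H,s)$, and semi-algebraic in the variables $\exp(H_E)$ and $e^s$. As $\rho_{0,0}=\rho$, it is contained in $\cR$. The map associated with $\rho_{H,s}$ is $\xi_H$. We say that $H$ is \nuovo{generic} if $\rho_{H,0}$ is generic for $e$. Since $0$ is generic, by analyticity almost every $H\in\Omega$ is generic.

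\subsection{Leading coefficients}

Put $g_x(H)=g_1(H)$ and $g_y(H)=g_2(H)\bar w_0$, so that $\xi_H(a)=g_a(H)B_+$ for $a\in\{x,y\}$. Let $\cD$ be the countable family of analytic functions on $\Omega$
$$D^i_{b,\gamma,a}(H)=\Delta^i\big(g_b(H)^{-1}\rho_H(\gamma)g_a(H)\big),\qquad a,b\in\{x,y\},\ \gamma\in\Gamma_0,\ \gamma a\neq b.$$
They measure the transversality of $\xi_H(b)$ and $\xi_H(\gamma a)$, and none of them vanishes at a generic $H$. Let $n(\gamma)$ be the geometric intersection number of $\gamma\in\Gamma$ with $e$, and define
$$\ell_e(\gamma)=n(\gamma)H_0.$$
If $n(\gamma)=0$, then $\gamma$ is conjugate into $\Gamma_0$ and $\lambda(\rho_{H,s}(\gamma))$ does not depend on $s$.

\begin{lemma}\label{l:leading}
Let $n=n(\gamma)>0$. For every $i$ there is a function $c^i_\gamma$ on $\Omega$, equal up to sign to a product of $n$ members of $\cD$, such that the eigenvalues of $e^{-ns\,\omega_i(H_0)}\rho_{H,s}(\gamma)$ in $V_i$ tend to $c^i_\gamma(H),0,\dots,0$ as $s\to+\infty$, locally uniformly in $H$. In particular
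\begin{equation}\label{eq:asym}
\lambda(\rho_{H,s}(\gamma))=s\,\ell_e(\gamma)+O(1)\iff c^i_\gamma(H)\neq0\ \text{ for all }i.
\end{equation}
Moreover, there is a finite set $\cD_0\subset\cD$ such that for every $D\in\cD$ either $\pm D$ or $\pm DD_0$, with $D_0\in\cD_0$, is one of the functions $c^i_\gamma$.
\end{lemma}

\begin{proof}
Up to conjugation, $\gamma=\tau^{\epsilon_1}\gamma_1\cdots\tau^{\epsilon_n}\gamma_n$ is cyclically reduced, with $\epsilon_k=\pm1$ and $\gamma_k\in\Gamma_0$. Put $(a_k,b_k)=(x,y)$ if $\epsilon_k=1$, and $(a_k,b_k)=(y,x)$ otherwise. As $w_0H_0=-H_0$, we have
$$\rho_{H,s}(\tau^{\epsilon_k})=g_{a_k}\exp(sH_0)\,\bar w_0^{\epsilon_k}g_{b_k}^{-1}.$$
So $\rho_{H,s}(\gamma)$ is conjugate to
$$\prod_{k\in\Z/n}\exp(sH_0)\,\bar w_0^{\epsilon_k}\,g_{b_k}^{-1}\rho_H(\gamma_k)g_{a_{k+1}},$$
where the factors are taken in order, and $\gamma_ka_{k+1}\neq b_k$ because the word is reduced. The operator $e^{-s\omega_i(H_0)}\exp(sH_0)$ tends to the projection on the highest weight line. Hence the normalized product tends to an operator of rank at most one, with trace $\pm\prod_kD^i_{b_k,\gamma_k,a_{k+1}}(H)$. This proves the first assertion, and (\ref{eq:asym}) follows because $e^{\omega_i(\lambda(g))}$ is the spectral radius of $g$ in $V_i$.

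The words $\tau\gamma$, $\tau^{-1}\gamma$ and $\tau\gamma\tau^{-1}\gamma'$ give, up to sign, the functions $D^i_{y,\gamma,x}$, $D^i_{x,\gamma,y}$ and $D^i_{y,\gamma,y}D^i_{x,\gamma',x}$. Fixing one of $\gamma,\gamma'$ in the third word gives the last assertion.
\end{proof}

Thus $\rho_{H,s}$ converges to the same point $[\ell_e]\in\partial C$ for all generic $H$. The limit does not remember the signs of the leading coefficients.

\section{Signs of the leading coefficients}\label{s:signs}

In the next two subsections $\rho\in\cR$ is generic for $e$, and we keep the notations of section \ref{s:deg}.

\subsection{Sign changes}

\begin{lemma}\label{l:infinite}
Suppose that a member of $\cD$ takes both signs on $\Omega$. Then there is a compact segment $I\subset\Omega$, with generic endpoints, containing infinitely many points at which the restriction to $I$ of some member of $\cD$ changes sign.
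\end{lemma}

\begin{proof}
Let $D=D^i_{b,\gamma,a}$ take both signs. It is analytic and $\Omega$ is connected, hence it takes both signs in some product of open balls of $\fa$ contained in $\Omega$. Choose two points there with opposite signs, and pass from one to the other by changing one $H_E$ at a time. For almost every choice, the two points and all the intermediate ones are generic. We get a segment $I$ with generic endpoints, along which only one $H_E$ varies, and an interior point $t_0$ of $I$ where $D$ changes sign. We write $t$ for the points of $I$. The restriction of $\rho_t$ to $\pi_1(S_0\setminus E)$, based in $Q_0$, does not depend on $t$. By (G2), the group $\rho_{t_0}(\Gamma_0)$ is Zariski dense.

Suppose that $t_0$ has a neighborhood in $I$ containing no other sign change of a member of $\cD$. Let $\eta=e_1^2$ if $a=x$, and $\eta=e_2^{-2}$ if $a=y$. Then $\rho_t(\eta)=g_a(t)\exp(X_t)g_a(t)^{-1}$ with $X_t\in\fa^+$. For $\delta\in\Gamma_0$ and $k\geq0$ put
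$$f_k(t)=\Delta^i\big(g_b^{-1}\rho_t(\gamma\eta^k\delta)g_a\big),\qquad
\psi(t)=\Delta_{\omega_i,\omega_i}\big(g_a^{-1}\rho_t(\delta)g_a\big).$$
Each $f_k$ belongs to $\cD$ or is identically zero, and
$$\lim_{k\to\infty}e^{-k\omega_i(X_t)}f_k(t)=D(t)\psi(t).$$
Assume that $\psi(t_0)\neq0$. Then $D\psi$ has opposite signs at two points close to $t_0$, and so does $f_k$ for large $k$. By our supposition $f_k(t_0)=0$ for large $k$. But $k\mapsto f_k(t_0)$ is a linear combination of exponentials, hence $f_0(t_0)=0$ as well.

We have shown that $\psi(t_0)f_0(t_0)=0$ for every $\delta$. In other words the function
$$g\longmapsto\Delta_{\omega_i,\omega_i}\big(g_a(t_0)^{-1}g\,g_a(t_0)\big)\cdot\Delta^i\big(g_b(t_0)^{-1}\rho_{t_0}(\gamma)\,g\,g_a(t_0)\big)$$
vanishes on $\rho_{t_0}(\Gamma_0)$. It is the product of two non-zero regular functions on the irreducible variety $\bG$, and this contradicts Zariski density.
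\end{proof}

\begin{proposition}\label{p:wild}
If a member of $\cD$ takes both signs on $\Omega$, then $\cR$ is wild, and (W3) holds at $[\ell_e]$.
\end{proposition}

\begin{proof}
Let $I$ be the segment of lemma \ref{l:infinite}. Every $c^i_\gamma$ is analytic and not identically zero on $I$, so it has finitely many zeros there. The union $Z\subset I$ of all these zero sets is countable. By lemma \ref{l:infinite} and the last assertion of lemma \ref{l:leading}, infinitely many points of $Z$ are sign changes of some $c^i_\gamma$.

\smallskip\noindent(W1). Suppose that $\phi$ and $P_\gamma$ satisfy (\ref{eq:poly}). Identify $I$ with a real interval. The components of $\phi(\rho_{t,s})$, as functions of $e^t$ and $e^s$, are definable in the real field with power functions. By Miller's theorem on uniform asymptotics \cite[prop. 5.2]{Mi}, a definable family of functions in this structure has only finitely many exponents of growth, each taken on a definable set of parameters. Hence, as $s\to+\infty$,
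$$\Log\phi(\rho_{t,s})=s\,v(t)+O(1),$$
where $v$ is constant on each piece of a finite partition of $I$ into points and intervals, and the error may depend on $t$. As $P_\gamma$ is Lipschitz and homogeneous, $\lambda(\rho_{t,s}(\gamma))=sP_\gamma(v(t))+O(1)$. By (\ref{eq:asym}), we have $t\notin Z$ if and only if $P_\gamma(v(t))=\ell_e(\gamma)$ for all $\gamma$. So $Z$ is a finite union of points and intervals. This is impossible for a countably infinite set.

\smallskip\noindent(W2). We may assume that $\tau\in F$. Choose $t\in Z$ that is not a zero of any $c^i_\gamma$ with $\gamma\in F$. The moduli of the eigenvalues of $\rho_{t,s}(\gamma)$ are semi-algebraic in $e^s$, so $L(\rho_{t,s})=s\ell+O(1)$ in every coordinate, for some $\ell\in\fa^\Gamma$. By (\ref{eq:asym}), $\ell$ agrees with $\ell_e$ on $F$ but not on $\Gamma$. As $\ell(\tau)=\ell_e(\tau)\neq0$, the classes $[\ell]$ and $[\ell_e]$ are distinct points of $\partial C$.

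\smallskip\noindent(W3). For $t\in I\setminus Z$ consider the vector of the signs of all the $c^i_\gamma(t)$. There are infinitely many such vectors. Otherwise only finitely many distinct functions $\operatorname{sign}c^i_\gamma$ would occur on $I\setminus Z$, and there would be finitely many sign changes in all. Choose $t_1,\dots,t_k\in I\setminus Z$ with distinct vectors, and a finite set $F$ of elements with $n(\gamma)>0$ that distinguishes them.

Let $U\subset\overline C$ be the set of points whose length function takes values in $\fa^+$ on $F$. It is an open neighborhood of $[\ell_e]$. On $U\cap C$ every $\gamma\in F$ has, in every $V_i$, a unique eigenvalue of maximal modulus. This eigenvalue is real, and its sign is locally constant. If $U'\subset U$ is a neighborhood of $[\ell_e]$, then for large $s$ it contains the classes of $\rho_{t_1,s},\dots,\rho_{t_k,s}$. At the $j$-th of these the signs are those of the $c^i_\gamma(t_j)$. Hence the $k$ points lie in distinct components of $U'\cap C$.
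\end{proof}

\subsection{Constant signs}

\begin{proposition}\label{p:positive}
If no member of $\cD$ takes both signs on $\Omega$, then $\xi$ is positive on $\cF$.
\end{proposition}

\begin{proof}
Fix $p\in\cF$. List in order the other vertices $z_k$, $k\in\Z$, of the quadrilaterals around $p$, so that $(p,z_k)$ is a spoke for even $k$. After conjugating $\rho$ we have $\xi(p)=B_-$ and $\xi(z_k)=n_kB_+$ with $n_k\in N_-$. Put $u_{k,l}=n_k^{-1}n_l$. By (G1), for $k\neq l$ and all extreme weights $\mu\in W\omega_i$,
\begin{equation}\label{eq:nonzero}
\Delta_{\mu,\omega_i}(u_{k,l})\neq0,\qquad\Delta_{w_0\omega_i,\mu}(u_{k,l})\neq0.
\end{equation}
In particular $\chi_j(u_{k,l})\neq0$. Changing the signs of the parameters in the pinning does not affect the notion of positive tuple, so we may assume that $\chi_j(u_{0,2})>0$ for all $j$. We claim that
\begin{equation}\label{eq:claim}
u_{2,3},\ u_{2,4}\in N_-^{>0}.
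\end{equation}

Let $l\in\{3,4\}$. The quadrilaterals $(p,z_{-2},z_{-1},z_0)$ and $(p,z_2,z_3,z_4)$ are separated by exactly two lifted spokes, $(p,z_0)$ and $(p,z_2)$. They are lifts of distinct spokes $E,E'$, because every spoke occurs once in a turn around a boundary component. Up to the action of an element of $G$ depending continuously on $H$, the pair $(\xi_H(z_{-1}),\xi_H(z_l))$ is
$$\big(n_0\exp(-X)n_0^{-1}n_{-1}B_+,\ \ n_2\exp(X')n_2^{-1}n_lB_+\big),$$
where $X$ and $X'$ are the images of $H_E$ and $H_{E'}$ under one of the maps $\pm1,\pm w_0$. Therefore a member of $\cD$ is equal, up to a continuous nowhere vanishing factor, to
$$f(X,X')=\Delta^i\big(u_{-1,0}\exp(X)\,u_{0,2}\exp(X')\,u_{2,l}\big).$$
Every pair $(X,X')$ comes from a point of $\Omega$, since the parameter of a third spoke can be taken deep in $\fa^+$. Thus $f$ does not take both signs on $\fa\times\fa$. Say $\epsilon f\geq0$, with $\epsilon=\pm1$.

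Now $f$ is a linear combination of the functions $e^{\mu(X)+\nu(X')}$, where $\mu,\nu$ are weights of $V_i$. If $\mu$ and $\nu$ are extreme, the coefficient is
$$a_\mu\,\Delta_{\mu,\nu}(u_{0,2})\,b_\nu,\qquad a_\mu=\Delta_{w_0\omega_i,\mu}(u_{-1,0}),\quad b_\nu=\Delta_{\nu,\omega_i}(u_{2,l}).$$
The pair $(\mu,\nu)$ is a vertex of the square of the weight polytope, so this term, when it is non-zero, dominates all the others along some ray. It follows that
$$\epsilon\,a_\mu\,\Delta_{\mu,\nu}(u_{0,2})\,b_\nu\geq0\qquad\text{for all }\mu,\nu\in W\omega_i.$$
Taking $\mu=\nu$, and using (\ref{eq:minors}) and (\ref{eq:nonzero}), we see that $\epsilon a_\mu$ and $b_\mu$ have the same sign. Taking $\mu=s_j\nu$ with $\nu(\alpha_j^\vee)>0$, and using (\ref{eq:minors}) again, we see that $b_{s_j\nu}$ and $b_\nu$ have the same sign. Every extreme weight is reached from $\omega_i$ by such steps, and $b_{\omega_i}=1$. Hence all the $b_\nu$ are positive, for every $i$, and (\ref{eq:claim}) follows from (\ref{eq:BZ}).

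We apply the same argument with the reversed numbering $k\mapsto2-k$. The role of $u_{0,2}$ is taken by its inverse, so the parameters of the pinning must all be replaced by their opposites. The positive semigroup for that pinning is $(N_-^{>0})^{-1}$. It contains $u_{0,-1}$, which means that $u_{-1,0}\in N_-^{>0}$.

By (\ref{eq:claim}), the signs of $\chi_j(u_{0,2})$ and $\chi_j(u_{2,4})$ agree. Shifting the indices, we find that one pinning works for all the quadrilaterals around $p$, and that $u_{k,k+1}\in N_-^{>0}$ for all $k$. So $\xi$ is positive on $\{p\}\cup\{z_k\mid k\in\Z\}$.

Finally, a finite subset of $\cF$ is contained in the vertex set of a polygon made of quadrilaterals. Triangulate it by adding a diagonal in each quadrilateral. Any two adjacent triangles lie in quadrilaterals with a common vertex, and we conclude by (P1).
\end{proof}

\subsection{The characterization of Hitchin components}

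\begin{lemma}\label{l:glue}
Let $e,e'$ be disjoint non-separating simple closed geodesics. Suppose that the restrictions of $\rho:\Gamma\to G$ to $\pi_1(S\setminus e)$ and to $\pi_1(S\setminus e')$ both satisfy the hypothesis of (P2). Then $\rho$ lies in a Hitchin component.
\end{lemma}

\begin{proof}
The lifts of $e\cup e'$ cut the hyperbolic plane into regions, arranged in a tree. For a region $P$, let $\Lambda_P$ be the set of attracting points of the non-peripheral elements of its stabilizer. It is dense in the limit set of the stabilizer. Two adjacent regions $P,P'$ lie in the same lift of $S\setminus e$ or of $S\setminus e'$. By (P2), the attracting flags define an equivariant map on $\Lambda=\bigcup_P\Lambda_P$, which is positive on $\Lambda_P\cup\Lambda_{P'}$ for all adjacent $P,P'$.

Take a finite subset of $\Lambda$, and a finite subtree, with at least two regions, such that the corresponding sets $\Lambda_P$ cover it. Add points so that every region $P$ of the subtree has at least three points in $\Lambda_P$, with at least one between any two consecutive neighbors of $P$ in the subtree. The convex hull of all the points is then the union of one polygon for each region and one quadrilateral for each pair of adjacent regions. Triangulate these pieces. Any two adjacent triangles have their vertices in some $\Lambda_P\cup\Lambda_{P'}$ with $P,P'$ adjacent. By (P1) the map is positive on $\Lambda$, and (P3) applies.
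\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least $2$, and let $G$ be the group of real points of a simply connected split simple group. The Hitchin components of $\Hom(\Gamma,G)$ are of polyhedral type. Every other regular component is wild.
\end{theorem}

\begin{proof}
The first assertion is theorem \ref{thm:hitchin}. Let $\cR$ be regular and not wild. By lemma \ref{l:generic} it contains a representation $\rho$ generic for some non-separating simple curve $e$. By propositions \ref{p:wild} and \ref{p:positive}, the restriction of $\rho$ to $\pi_1(S\setminus e)$ satisfies the hypothesis of (P2).

Let $e'$ be another non-separating simple closed geodesic, disjoint from $e$. By (P2) its image under $\rho$ is loxodromic. As $\rho$ is Zariski dense, we can apply lemma \ref{l:generic} to both curves, and we find $\rho'\in\cR$ generic for $e$ and for $e'$. By the same two propositions, $\rho'$ satisfies the hypotheses of lemma \ref{l:glue}. Hence $\cR$ is a Hitchin component.
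\end{proof}

\section{Examples and comparison with other results}\label{s:ex}

\subsection{Regular components}

\begin{lemma}\label{l:compact}
A component containing a representation with relatively compact image is regular.
\end{lemma}

\begin{proof}
Let $K$ be a maximal compact subgroup of $G$. It is connected, and the components of $\Hom(\Gamma,K)$ are classified by the obstruction class in $\pi_1([K,K])$ (see \cite{HL}). Every element of the universal cover of $[K,K]$ is a commutator. Hence our component contains a representation sending all the standard generators except $a_1,b_1$ to $1$.

We may assume that the image $k$ of one of $a_1,b_1$ is not central: if $b_1$ has central image, the image of $a_1$ can be moved freely. The image of $a_2$ can also be moved freely, and we make it loxodromic. An element $X\neq0$ of the Lie algebra of the centralizer of the new representation lies in the Cartan subalgebra determined by this loxodromic element. Then $k$ lies in the centralizer of $X$, which is one of finitely many proper algebraic subgroups. The conjugacy class of $k$ is irreducible and is contained in none of them. So a general conjugate of the loxodromic element gives a representation with finite centralizer.
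\end{proof}

\begin{corollary}
For every $n\geq2$, every non-Hitchin component of $\Hom(\Gamma,\SL_n(\R))$ is wild.
\end{corollary}

\begin{proof}
For $n\geq3$ these components contain representations with relatively compact image, by \cite{Hi}. For $n=2$ the representations of Euler class zero form a single component \cite{Go2}, which contains the trivial representation. A representation of non-zero Euler class is non-elementary. Hence it has finite centralizer, and it is loxodromic on some non-separating simple curve by \cite[section 3]{GKM}.
\end{proof}

\begin{corollary}
For every $n\geq2$, every non-Hitchin component of maximal representations in $\Sp_{2n}(\R)$ is wild.
\end{corollary}

\begin{proof}
We use the list of model representations in \cite{GW}. Each of these components contains either a hybrid representation, when $n=2$, or a representation $j\otimes\theta$, where $j$ is a fixed Fuchsian representation in $\SL_2(\R)$ and $\theta:\Gamma\to \mathrm{O}(n)$. In the second case the component depends only on the first two Stiefel--Whitney classes of $\theta$. A hybrid representation is principal Fuchsian on a subsurface of positive genus, so its component is regular.

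Choose standard generators such that $w_1(\theta)$ vanishes outside the first handle. The same Stiefel--Whitney classes are then realized by a sum of sign characters that are trivial outside this handle. So we may assume that on $\langle a_2,b_2\rangle$ the representation is diagonal in $\SL_2(\R)^n$. Multiply the image of $b_2$ on the right by a general element of the identity component of the centralizer of the image of $a_2$ in $\SL_2(\R)^n$. The commutator is unchanged, and the $n$ factors of the image of $b_2$ become hyperbolic with distinct lengths. This image is loxodromic. The $n$ summands are absolutely irreducible and pairwise non-isomorphic on $\langle a_2,b_2\rangle$, hence the centralizer is finite.
\end{proof}

\subsection{Complex groups}

The definitions of section \ref{s:prel} also make sense for $\bG(\C)$, regarded as a real group. For $\SL_2(\C)$ they give the compactification of \cite{MS}. Here winding numbers take the place of signs.

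\begin{theorem}
The connected space $\cR=\Hom(\Gamma,\bG(\C))$ satisfies (W1) and (W2). It satisfies (W3) at $[\ell_e]$ with the first Betti number in place of the number of components. In particular $(\overline C,\partial C)$ is not homeomorphic to a polyhedral pair.
\end{theorem}

\begin{proof}
Start from a real Hitchin representation generic for $e$, and allow complex parameters $H$ with real part in $\Omega$. The constructions of section \ref{s:deg} are unchanged, and the members of $\cD$ are holomorphic. Take $p=y$ in the notation of proposition \ref{p:positive}. The vertices $z_1\in\Gamma_0y$ and $z_4\in\Gamma_0x$ are separated by a single lifted spoke, over some spoke $E$. Start from a generic real $H$ and add $tH_0$ to $H_E$, with $t\in\C$. Up to a nowhere vanishing factor, the corresponding function $D^i_{y,\gamma,x}$ is a Laurent polynomial in $e^t$. It has at least two terms by (\ref{eq:nonzero}), hence it has a zero $t_0$. Taking the parameter of another spoke deep in $\fa^+$, we may assume that the family is defined on a small closed disc around $t_0$.

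The proof of lemma \ref{l:infinite}, with Hurwitz's theorem in place of the intermediate value theorem, shows that $t_0$ is not isolated in the union of the zero sets of the functions $D^i_{y,\gamma,x}=\pm c^i_{\tau\gamma}$, $\gamma\in\Gamma_0$. So the set $Z$ of the zeros of all the leading coefficients in the disc is countably infinite. The family is semi-algebraic in $e^t$ and $e^s$, and (W1) and (W2) follow as in proposition \ref{p:wild}.

Each of these functions has finitely many zeros in the disc. Hence we can choose inductively $\gamma_1,\dots,\gamma_k\in\Gamma_0$ and interior points $t_1,\dots,t_k$ such that $c^i_{\tau\gamma_j}$ vanishes at $t_j$, but not at $t_l$ for $l>j$. Let $U$ be the neighborhood of $[\ell_e]$ where the lengths of all the $\tau\gamma_j$ lie in $\fa^+$. Their dominant eigenvalues in $V_i$ define a continuous map $U\cap C\to(\C^*)^k$.

Take a small circle around each $t_l$, disjoint from $Z$. For large $s$ its image under $t\mapsto\rho_{t,s}$ lies in any given neighborhood $U'\subset U$ of $[\ell_e]$. By lemma \ref{l:leading}, the winding number of the $j$-th eigenvalue along this loop is the order of $c^i_{\tau\gamma_j}$ at $t_l$. These numbers form a triangular matrix with non-zero diagonal, so the $k$ loops are independent in $H_1(U'\cap C;\mathbb{Q})$.
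\end{proof}

\subsection{Other results on the boundary}\label{ss:compare}

Wolff \cite{Wo} proved that the compactification of the whole $\mathrm{PSL}_2(\R)$ character variety is connected, because its components share boundary points. He separated them again by remembering an orientation on the limit trees. Property (W3) concerns a single component, in any rank, and it shows that infinitely much information about signs is lost at one boundary point. This information is kept by the real spectrum compactification of Burger, Iozzi, Parreau and Pozzetti \cite{BIPP}, which maps onto $\overline C$.

Property (W2) is analogous to the theorem of Smillie and Vogtmann \cite{SV} that no finite set of conjugacy classes determines the points of outer space in rank at least $3$. In the language of \cite{Al1,Al2}, it says that the polyhedra attached to finite families of length functions never describe the whole boundary of a regular non-Hitchin component: every projection from the inverse limit identifies distinct points.

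\end{document}
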